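\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Westervelt equation]{A short proof of weakly nonlinear geometric optics
for the Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eptaminitakis and Stefanov that high
frequency wave packets for the non-diffusive Westervelt equation have a leading
profile solving Burgers' equation. The proof uses that profile only, together
with one energy estimate for the acoustic potential, and it works in every
dimension. We also express the X-ray transform of the nonlinearity as a first
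moment of the transmitted profile.
\end{abstract}
\maketitle

\section{Introduction}

The pressure $p$ of a finite amplitude sound wave in a lossless medium is modeled
by the Westervelt equation
\begin{equation}\label{W}
\p_t^2p-\Delta p-\alpha\,\p_t^2p^2=0,\qquad t\ge0,\quad x\in\R^n .
\end{equation}
The coefficient $\alpha(x)$ is real, smooth, and supported in a ball $B(0,R)$.
A wave packet with wavelength and amplitude both of order $h\ll1$ is sent through
that ball. At this amplitude, called weakly nonlinear, the packet follows straight
rays while its waveform steepens. Eptaminitakis and Stefanov \cite{ES} proved for
$n=2,3$ that the waveform obeys Burgers' equation to leading order, and that its
distortion determines $\alpha$.

The main difficulty is to show that the exact solution lives for a time
independent of $h$ and stays near the formal one. In \cite{ES}, this is deduced
from a stability theorem of Gu\`es \cite{G93} for first order systems. That
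theorem measures errors with the derivatives $h\p_x$, for which the Sobolev
inequality loses a factor $h^{-n/2}$. One therefore needs a second profile when
$n\le3$, and further ones in higher dimensions. The expansion also has to be
converted into one for a first order system. The other general method, due to
Joly, M\'etivier and Rauch \cite{JMR}, solves a singular system in which the fast
phases are additional variables; see \cite{D} for a survey of both.

We give a direct proof, based on two observations. First, the equation for the
potential $\psi=\int_0^tp\,ds$ is solved up to $O(h^2)$ by an explicit primitive
of the Burgers profile. Second, the forward and the backward waves oscillate in
the same spatial direction, so only one derivative needs the weight $h$, and the
Sobolev inequality loses just $h^{-1/2}$ in any dimension. An $O(h^2)$ error in the
pressure is then $O(h^{1/2})$ in the Lipschitz norm, which is enough to close the
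energy estimate. No second profile, first order system or singular system is
needed. From the nonlinear theory we quote only classical local existence, for
fixed $h$.

The tools themselves are known. Norms with unweighted derivatives along the wave
fronts come from the stratified solutions of Rauch and Reed \cite{RR} and, for
quasilinear oscillations, from Gu\`es \cite{G92}, which is the closest earlier work
in method. The energy estimate is of the type used for singular limits in
\cite{KM}. The potential appears in \cite{ES} as a step toward the first order
system, and the parametric solution of Burgers' equation is classical in acoustics
\cite{HB}. Our contribution is to combine them so that the leading profile is all
that has to be constructed.

For the inverse problem, we replace the measurement of the tilt of the wave in
\cite{ES} by an exact linear formula. The use of weakly nonlinear waves to recover
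a nonlinearity goes back to S\'a Barreto and Stefanov \cite{SBS}, and was continued
in \cite{ES2,N}. For the recovery of $\alpha$ by linearization methods, see
\cite{AUZ,KR,UZ}.

\section{Main results}\label{sec:main}

Fix $\omega\in\mathbb S^{n-1}$ and a real $\chi\in C_0^\infty(\R^n)$, and impose
\begin{equation}\label{data}
p|_{t=0}=2h\chi(x)\cos\frac{x\cdot\omega}{h},\qquad p_t|_{t=0}=0 .
\end{equation}
As in \cite{ES}, the packet starts outside the ball, and its backward half never
enters it:
\begin{equation}\label{back}
y-s\omega\notin\overline{B(0,R)}\quad\text{for } y\in\supp\chi,\ s\ge0 .
\end{equation}
We exclude shocks up to the time $T>0$ by assuming
\begin{equation}\label{noshock}
\Big|\chi(y)\int_0^t\alpha(y+s\omega)\,ds\Big|<1
\quad\text{for } y\in\R^n,\ 0\le t\le T .
\end{equation}
The hypotheses of \cite{ES}, namely $\alpha\ge0$ and
$(\max|\chi|)\max_x\int\alpha(x+s\omega)\,ds<1$, imply \eqref{noshock} for every $T$.

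To reach all lines through the ball, we use the family of packets from \cite{ES}.
Write $x=(x',x^n)$, $\omega_0=(0,\dots,0,1)$, and $z_0=-(R+R_0)\omega_0$ with
$R_0>0$. Fix $\chi_0\in C_0^\infty(B(z_0,R_0))$. For $\eta=(y',Q)$ with $|y'|\le R$
and $Q\in\SO(n)$, set
\[
\chi_\eta(x)=\chi_0\big(Q^{-1}x-(y',0)\big),\qquad \omega_\eta=Q\omega_0 .
\]
All these packets satisfy \eqref{back}. Below, $\Box=\p_t^2-\Delta$,
$\phi=-t+x\cdot\omega$, and $\phi_-=t+x\cdot\omega$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $T>0$, $b_0\in(0,1)$, and let $m\ge0$ be an integer. Assume
\eqref{back} and \eqref{noshock}. There exist $h_0,\sigma>0$ such that for
$0<h<h_0$, the problem \eqref{W}, \eqref{data} has a smooth solution $p$ on
$[0,T]\times\R^n$ with $1-2\alpha p\ge b_0$, and no other $C^1$ solution. We have
\begin{equation}\label{expansion}
p=p^-+p^+,\qquad p^+=hU_0(t,x,\phi/h)+h^2r,
\end{equation}
with the following properties.
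\begin{enumerate}
\item[(a)] The wave $p^-$ is independent of $\alpha$, is supported where
$x+t\omega\in\supp\chi$, has leading term $h\chi(x+t\omega)\cos(\phi_-/h)$, and
satisfies $\Box p^-=O(h^\infty)$ in $C^\infty$.
\item[(b)] The profile $U_0(t,x,\theta)$ is smooth, $2\pi$-periodic in $\theta$,
and solves
\begin{equation}\label{burgers}
(\p_t+\omega\cdot\nabla_x)U_0+\alpha U_0\p_\theta U_0=0,\qquad
U_0|_{t=0}=\chi(x)\cos\theta .
\end{equation}
\item[(c)] The remainder $r$ belongs to $C([0,T];H^m)$, and for $0\le t\le T$,
\begin{equation}\label{rem}
\sum_{|\gamma|\le m}\|(h\p_x)^\gamma r(t)\|_{L^2}+h^{1/2}\|r(t)\|_{L^\infty}\le\sigma .
\end{equation}
\end{enumerate}
If \eqref{noshock} holds for each pair $(\chi_\eta,\omega_\eta)$, then $h_0$ and
$\sigma$ can be chosen independent of $\eta$.
\end{theorem}

The case $n\in\{2,3\}$, $m=3$ contains \cite[Theorem 1]{ES}: the $L^2$ bounds in
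\eqref{rem} give $r\in\mathcal B^3_\sigma$ in the notation used there. The second
result contains \cite[Theorem 2]{ES}.\footnote{The condition on $T$ is printed there
for rays issued from $\supp\alpha$. The proof uses it for the rays issued from
$\supp\chi$, as we do.}

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, suppose that
$y+s\omega\notin\overline{B(0,R)}$ for all $y\in\supp\chi$ and $s\ge T$. If
$\chi(y)\ne0$, then
\begin{equation}\label{moment}
\int_\R\alpha(y+s\omega)\,ds=\frac{4}{\pi\chi(y)^2}
\int_{-\pi/2}^{\pi/2}\theta\,U_0(T,y+T\omega,\theta)\,d\theta .
\end{equation}
The values of $p(T,\cdot)$ outside $\overline{B(0,R)}$, for $0<h\ll1$, determine
the integrals of $\alpha$ over all lines in the direction $\omega$ meeting
$\supp\chi$. As $\chi$ and $\omega$ vary, they determine $\alpha$.
\end{theorem}

\section{Geometric optics and the approximate potential}

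Rotate the coordinates so that $\omega=\omega_0$, and set
\[
Z=(\p_1,\dots,\p_{n-1},h\p_n),\qquad
\|f\|_k^2=\sum_{|\gamma|\le k}\|Z^\gamma f\|_{L^2(\R^n)}^2 .
\]
Constants $C$ are independent of $h\in(0,1]$ and $t\in[0,T]$. We write
$f=\OO(h^j)$ if every $Z^\gamma f(t)$ is $O(h^j)$ in both $L^2$ and $L^\infty$,
uniformly in $t$. If $H(t,x,\theta)$ is smooth, periodic in $\theta$ and compactly
supported in $x$, the chain rule shows that $H(t,x,\phi/h)$ and $H(t,x,\phi_-/h)$
are $\OO(1)$. By Leibniz's rule, orders add under products, and multiplication by
an $\OO(h^j)$ function has norm at most $Ch^j$ for $\|\cdot\|_k$.

We will solve
\begin{equation}\label{pot}
\begin{gathered}
N(\psi):=(1-2\alpha\psi_t)\psi_{tt}-\Delta\psi=0,\\
\psi|_{t=0}=0,\qquad\psi_t|_{t=0}=2h\chi\cos(x\cdot\omega/h).
\end{gathered}
\end{equation}
If $\psi$ is a smooth solution, then $p=\psi_t$ solves \eqref{W}, \eqref{data}.
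Indeed, $\p_tN(\psi)$ is the left side of \eqref{W}. At $t=0$ we have
$\alpha\psi_t=0$ and $\Delta\psi=0$, hence $p_t=0$.

\subsection{The linear wave}

We have
\begin{equation}\label{conj}
\Box\big(e^{\ii\phi_-/h}a\big)
=e^{\ii\phi_-/h}\big(2\ii h^{-1}(\p_t-\omega\cdot\nabla)a+\Box a\big).
\end{equation}
Define
\[
a_0=\chi(x+t\omega),\qquad
a_j=\frac{\ii}{2}\int_0^t(\Box a_{j-1})(s,x+(t-s)\omega)\,ds,\quad j\ge1 .
\]
Then $(\p_t-\omega\cdot\nabla)a_0=0$ and
$(\p_t-\omega\cdot\nabla)a_j=\frac\ii2\Box a_{j-1}$. All $a_j$ are supported where
$x+t\omega\in\supp\chi$, and Borel's lemma gives $a\sim\sum h^ja_j$ supported in
the same set. By \eqref{conj},
\begin{equation}\label{pminus}
p^-:=h\operatorname{Re}\big(e^{\ii\phi_-/h}a\big)=ha_0\cos(\phi_-/h)+\OO(h^2)
\end{equation}
satisfies (a). Only $a_0$ enters the nonlinear argument.

\subsection{The nonlinear wave}

Set
\[
M=\chi(x-t\omega),\qquad A=\int_0^t\alpha(x-s\omega)\,ds .
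\]
Condition \eqref{noshock} says that $|AM|<1$. Therefore
\begin{equation}\label{kepler}
\theta=q+AM\cos q
\end{equation}
defines a smooth function $q(t,x,\theta)$, with $q-\theta$ periodic in $\theta$,
and $q=\theta$ at $t=0$. Put
\begin{equation}\label{UV}
U_0=M\cos q,\qquad V=M\sin q+\tfrac12AM^2\cos^2q .
\end{equation}
Both functions are smooth, periodic in $\theta$, and compactly supported in $x$.

The vector field $X=\p_t+\omega\cdot\nabla_x+\alpha U_0\p_\theta$ satisfies $XM=0$
and $XA=\alpha$. Applying it to \eqref{kepler} gives
$\alpha U_0=(1-AM\sin q)Xq+\alpha U_0$. Thus $Xq=0$ and $XU_0=0$, which proves (b).
Moreover,
\[
\p_\theta V=M\cos q\,(1-AM\sin q)\,\p_\theta q=U_0 .
\]

\begin{proposition}\label{prop1}
The function $\psi_*=-h^2V(t,x,\phi/h)+h^2a_0\sin(\phi_-/h)$ vanishes at $t=0$ and
satisfies
\[
\p_t\psi_*=hU_0(t,x,\phi/h)+p^-+\OO(h^2),\qquad
\p_t^2\psi_*=\OO(1),\qquad N(\psi_*)=\OO(h^2).
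\]
\end{proposition}

\begin{proof}
Call the two terms $\psi^+$ and $\psi^-$. They cancel at $t=0$, where
$V=\chi\sin\theta$. With all profiles evaluated at $\theta=\phi/h$,
\begin{gather*}
\psi^+_t=hU_0+\OO(h^2),\qquad \psi^+_{tt}=-\p_\theta U_0+\OO(h),\\
\Box\psi^+=2h(\p_t+\omega\cdot\nabla_x)U_0+\OO(h^2).
\end{gather*}
Hence $N(\psi^+)=2hXU_0+\OO(h^2)=\OO(h^2)$. By \eqref{pminus} and \eqref{conj}, we
have $\psi^-_t=p^-+\OO(h^2)$, $\psi^-_{tt}=\OO(1)$, and $\Box\psi^-=\OO(h^2)$.
Finally, $\psi^-$ vanishes near $\supp\alpha$ by \eqref{back}, so
$N(\psi_*)=N(\psi^+)+\Box\psi^-$.
\end{proof}

\section{Well posedness}

We recall the classical local theorem for quasilinear wave equations, in the
special case we need; see \cite[Theorem 6.4.11]{H} or \cite[Chapter 9]{Ri}. It
involves no small parameter.

\begin{theorem}[Local existence and continuation]\label{local}
Let $c\in C^\infty(\R^n\times\R)$ have bounded derivatives of all orders, with
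$|c-1|\le1/(4n)$, and let $\psi_1\in C_0^\infty(\R^n)$. There is $T_*\in(0,\infty]$
such that
\[
\psi_{tt}=c(x,\psi_t)\Delta\psi,\qquad(\psi,\psi_t)|_{t=0}=(0,\psi_1)
\]
has a solution lying in $C^\infty([0,T_*);H^k)$ for all $k$. If $T_*<\infty$, then
some derivative of $\psi$ of order at most two is unbounded on $[0,T_*)\times\R^n$.
\end{theorem}

It suffices to prove Theorem~\ref{thm1} for $m\ge n+2$, and we fix such an $m$. The
$H^k$ norm of $x\mapsto f(x',hx^n)$ is $h^{-1/2}\|f\|_k$, so the usual Sobolev
inequality gives
\begin{equation}\label{sob}
\|f\|_{L^\infty}\le Ch^{-1/2}\|f\|_k,\qquad k>n/2 .
\end{equation}
Given $\psi$, set
\[
w=\psi-\psi_*,\qquad E(t)=\|w_t(t)\|_m+\|\nabla w(t)\|_m .
\]
If $\psi$ has the Cauchy data in \eqref{pot}, then $E(0)\le Ch^2$ by
Proposition~\ref{prop1}. By the same proposition and \eqref{sob},
\begin{equation}\label{small}
E(t)\le h^{3/2}\quad\Longrightarrow\quad\|\psi_t(t)\|_{L^\infty}\le Ch .
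\end{equation}

\begin{proposition}\label{prop2}
There exist $h_1,C_*>0$ with the following property. Let $h<h_1$ and $t_1\le T$,
and let $\psi$ solve \eqref{pot} and lie in $C^\infty([0,t_1];H^k)$ for all $k$. If
$E\le h^{3/2}$ on $[0,t_1]$, then $E\le C_*h^2$ on $[0,t_1]$.
\end{proposition}

\begin{proof}
Let $b=2\alpha\psi_t$. By \eqref{small}, $|b|\le1/2$ for small $h$. Subtracting
$N(\psi_*)$ from $N(\psi)=0$, we get
\begin{equation}\label{weq}
(1-b)w_{tt}-\Delta w=G:=2\alpha(\p_t^2\psi_*)w_t-N(\psi_*),
\end{equation}
and $\|G\|_m\le C(E+h^2)$ by Proposition~\ref{prop1}.

We first show that $b$ acts as a coefficient of size $h$:
\begin{equation}\label{prod}
\|(Z^\beta b)(Z^\delta g)\|_{L^2}\le Ch\|g\|_{m-1}
\quad\text{if } |\beta|+|\delta|\le m,\ |\delta|\le m-1 .
\end{equation}
We have $b=\OO(h)+f$, where $f=2\alpha w_t$ satisfies $\|f\|_m\le Ch^{3/2}$. The
bound is clear for the $\OO(h)$ term. The numbers $m-|\beta|$ and $m-1-|\delta|$
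add up to at least $m-1>n$, so one of them exceeds $n/2$. We estimate the
corresponding factor of $(Z^\beta f)(Z^\delta g)$ in $L^\infty$ by \eqref{sob}, and
the other in $L^2$. This gives $Ch^{-1/2}\|f\|_m\|g\|_{m-1}$, and \eqref{prod}
follows.

Next we bound $w_{tt}=bw_{tt}+\Delta w+G$. By Leibniz's rule and \eqref{prod},
$\|bw_{tt}\|_{m-1}\le Ch\|w_{tt}\|_{m-1}$, which can be absorbed for small $h$.
Since $\|\Delta w\|_{m-1}\le Ch^{-1}E$, we obtain
\begin{equation}\label{wtt}
h\|w_{tt}\|_{m-1}\le C(E+h^2).
\end{equation}
By \eqref{sob}, $|w_{tt}|\le Ch^{-3/2}(E+h^2)\le C$, and hence $|b_t|\le C$. For
$|\gamma|\le m$, the commutator $[Z^\gamma,b]w_{tt}$ is a linear combination of
terms $(Z^\beta b)(Z^{\gamma-\beta}w_{tt})$ with $\beta\ne0$. By \eqref{prod} and
\eqref{wtt}, its $L^2$ norm is at most $C(E+h^2)$.

The energy
\[
\mathcal E=\sum_{|\gamma|\le m}\int
\big((1-b)|Z^\gamma w_t|^2+|\nabla Z^\gamma w|^2\big)\,dx
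\]
is comparable to $E^2$. Apply $Z^\gamma$ to \eqref{weq}, multiply by
$2Z^\gamma w_t$, and integrate by parts. As $Z$ commutes with $\Delta$,
\[
\mathcal E'=\sum_{|\gamma|\le m}\int\Big(-b_t|Z^\gamma w_t|^2
+2Z^\gamma w_t\big(Z^\gamma G+[Z^\gamma,b]w_{tt}\big)\Big)dx
\le C(\mathcal E+h^4).
\]
Since $\mathcal E(0)\le Ch^4$, Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence.} Choose $\kappa\in C_0^\infty(\R)$ with $\kappa(\tau)=\tau$ near
$0$, and with $\max|\kappa|$ so small that
$c(x,\tau)=(1-2\alpha(x)\kappa(\tau))^{-1}$ is allowed in Theorem~\ref{local}. Let
$\psi$ be the solution given there, with the Cauchy data in \eqref{pot}. Take $h$
small, so that in particular $E(0)<h^{3/2}$. As long as $t\le T$ and
$E\le h^{3/2}$, \eqref{small} shows that $\kappa(\psi_t)=\psi_t$. Then $\psi$
solves \eqref{pot}, and Proposition~\ref{prop2} gives
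$E\le C_*h^2\le h^{3/2}/2$. By continuity, $E\le C_*h^2$ on all of
$[0,T]\cap[0,T_*)$.

For fixed $h$, this bounds $\psi_t$ and $\nabla\psi$ in $H^m$ on that interval. As
$m>n/2+1$, all derivatives of $\psi$ of order at most two are bounded there; for
$\psi$ itself we integrate $\psi_t$, and for $\psi_{tt}$ we use the equation. Thus
$T_*>T$. So $p=\psi_t$ solves \eqref{W}, \eqref{data} on $[0,T]$, and
$1-2\alpha p\ge1-Ch\ge b_0$ for small $h$.

\emph{The expansion.} Define $r$ by \eqref{expansion}. By Proposition~\ref{prop1},
$h^2r=w_t+\OO(h^2)$, so $\|r\|_m\le C$. This and \eqref{sob} give (c), because
$(h\p_x)^\gamma=h^{|\gamma|-\gamma_n}Z^\gamma$. Undoing the rotation changes only
the constant. Parts (a) and (b) were proved above.

\emph{Uniqueness.} Let $\tilde p\in C^1([0,T]\times\R^n)$ satisfy \eqref{data}, and
\eqref{W} in the sense of distributions. Put $u=\int_0^t(\tilde p-p)\,ds$ and
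$b=2\alpha p$. Integrating the two equations once in $t$ and subtracting, we find
\[
(1-b)u_{tt}-\Delta u=2\alpha\tilde p_t\,u_t .
\]
Here $u_t$ is $C^1$, while $\nabla u$ and $\Delta u$ are continuous. Therefore
$\varepsilon=(1-b)u_t^2+|\nabla u|^2$ satisfies
\[
\p_t\varepsilon=2\nabla\cdot(u_t\nabla u)+(4\alpha\tilde p_t-b_t)u_t^2 .
\]
For $\rho>0$, let $\zeta=\max(\rho-|x|-2t,0)$. Since $1-b\ge1/2$, we have
$2|u_t||\nabla u|\le2\varepsilon$, so
$\zeta_t\varepsilon-2u_t\nabla u\cdot\nabla\zeta\le0$ almost everywhere. Hence
$\frac d{dt}\int\zeta\varepsilon\,dx\le K\int\zeta\varepsilon\,dx$, with $K$
depending on $p$ and $\tilde p$. The integral vanishes at $t=0$, and therefore for
all $t$. As $\rho$ is arbitrary, $\tilde p=p$.

\emph{Uniformity.} As in \cite{ES}, pass to the coordinates
$\tilde x=Q^{-1}x-(y',0)$. The packet becomes $(\chi_0,\omega_0)$, and $\alpha$
becomes $\alpha(Q(\tilde x+(y',0)))$. The constants in the estimates above depend on
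$\alpha$ only through bounds on its derivatives and its support, and a positive
lower bound for $1-|AM|$. These are uniform in $\eta$ by \eqref{noshock} and the
compactness of the set of parameters.
\end{proof}

\section{The inverse problem. Proof of Theorem~\ref{thm2}}

Fix $y$ with $\chi(y)\ne0$, and let $x=y+T\omega$. At $(T,x)$ we have $M=\chi(y)$
and $A=\int_\R\alpha(y+s\omega)\,ds$, because the line misses the ball for $s\le0$
and for $s\ge T$. The change of variables \eqref{kepler} maps $[-\pi/2,\pi/2]$ onto
itself. Dropping the terms that are odd in $q$, we get
\begin{align*}
\int_{-\pi/2}^{\pi/2}\theta\,U_0\,d\theta
&=\int_{-\pi/2}^{\pi/2}(q+AM\cos q)\,M\cos q\,(1-AM\sin q)\,dq\\
&=AM^2\int_{-\pi/2}^{\pi/2}(\cos^2q-q\sin q\cos q)\,dq=\frac\pi4AM^2 .
\end{align*}
This is \eqref{moment}.

To read $U_0$ from the data, fix $\theta$ and choose $x_h=x+h\tau\omega$, with
$0\le\tau<2\pi$, so that $\phi(T,x_h)/h\equiv\theta\pmod{2\pi}$. The point $x_h$
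lies outside $\overline{B(0,R)}$, and $p^-$ is known since it does not depend on
$\alpha$. By \eqref{expansion} and the $L^\infty$ bound in \eqref{rem},
\[
U_0(T,x,\theta)=h^{-1}(p-p^-)(T,x_h)+O(h^{1/2}),
\]
uniformly in $\theta$. Letting $h\to0$, we recover the line integral whenever
$\chi(y)\ne0$, and by continuity for all $y\in\supp\chi$.

Finally, suppose that $\chi_0(z_0)\ne0$ and that \eqref{noshock} holds for all
$\eta$ with $T=2R+2R_0$, as it does when $\max|\chi_0|$ is small enough. This $T$
satisfies the hypothesis of the theorem for every $\eta$. Each line meeting the ball
passes through a point $Q(z_0+(y',0))$ in the direction $Q\omega_0$, so all line
integrals of $\alpha$ are known. Given $\xi$, choose a unit vector $\omega\perp\xi$.
Then
\[
\hat\alpha(\xi)=\int_{\omega^\perp}e^{-\ii y\cdot\xi}
\int_\R\alpha(y+s\omega)\,ds\,dy ,
\]
which determines $\alpha$. \qed

\end{document}
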